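# Uniform Local Univalence and Valence by Elementary Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuaqui, Duren, and Osgood proved that uniform local univalence of a harmonic mapping is equivalent to finiteness of its Schwarzian norm. Both implications are derived here from one rescaling lemma, without any univalence criterion or coefficient estimate. Their valence theorems for analytic functions are also given short proofs, in which the bounds $O(C\log C)$ and $O(C)$ become $45C$ and $7\sqrt C$. Examples show that these orders are correct.

## §1. Harmonic mappings and rescaling.

By classical theorems of Kraus and B. Schwarz [11], a locally univalent analytic function in the unit disk $\mathbb D$ has finite Schwarzian norm precisely when it is *uniformly locally univalent*. This means that for some $r>0$ it is univalent in each of the disks
$$
\Delta(a,r)=\{z\in\mathbb D:\rho(a,z)<r\},\qquad \rho(a,z)=\left|\frac{z-a}{1-\bar az}\right|.
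$$

The same is true of harmonic mappings. Let $f=h+\bar g$, where $h$ and $g$ are analytic in $\mathbb D$. We assume that $f$ is *orientation-preserving*, that is, $|g'|<|h'|$. When the dilatation $g'/h'$ is the square of an analytic function $q$, the Schwarzian derivative and its norm are
$$
\mathcal Sf=2(\sigma_{zz}-\sigma_z^2),\qquad \|\mathcal Sf\|=\sup_{z\in\mathbb D}(1-|z|^2)^2|\mathcal Sf(z)|,
$$
where
$$
\sigma=\log(|h'|+|g'|)=\log|h'|+\log(1+|q|^2).
$$
The principal result of Chuaqui, Duren, and Osgood [2, Theorem 3] is the following.

**Theorem A.** *For such a mapping $f$, uniform local univalence is equivalent to $\|\mathcal Sf\|<\infty$.*

Their proof transfers the problem to $h$ by an earlier comparison of $\|\mathcal Sf\|$ with $\|\mathcal Sh\|$. One direction then uses the theorem of B. Schwarz, the radius of convexity, and a univalence criterion of Chuaqui and Hernández. The other uses Kraus' theorem and the bound of Clunie and Sheil-Small [4] for the second coefficient of a univalent harmonic mapping.

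Hernández and Martín [5] carried that argument over to another harmonic Schwarzian. Ponnusamy, Qiao, and Wang [10] and Liu and Ponnusamy [6] proved criteria in terms of pre-Schwarzian derivatives, extending a theorem of Yamashita [13]. All of these proofs depend on the coefficient bound, whose sharp form is the subject of a recent preprint of Zhong [15].

The proof below needs none of these results. Its tools are the Schwarz lemma, Cauchy's estimates, Montel's theorem, and the winding number. We add the pre-Schwarzian condition to the statement, since it organizes the argument.

**Theorem 1.** *Let $f=h+\bar g$ be an orientation-preserving harmonic mapping of $\mathbb D$ with dilatation $q^2$, where $q$ is analytic, and put $P=h''/h'$. The following are equivalent.*

(i) $\|\mathcal Sf\|<\infty$.

(ii) *$f$ is uniformly locally univalent.*

(iii) $\sup_{z\in\mathbb D}(1-|z|)|P(z)|<\infty$.

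The idea is to magnify $f$. If (iii) holds, every magnification tends, after normalization, to the identity. If (iii) fails, some magnification tends to $e^\zeta-1$, which is not univalent and has nonzero Schwarzian. The centers of magnification are chosen by the device of Lohwater and Pommerenke [7] and Zalcman [14], with $|P|$ in place of the spherical derivative. (See [1] for its use in normality questions for harmonic mappings.) The affine normalization is the standard one from [4].

Call a sequence of maps $\varphi_n(\zeta)=a_n+t_n\zeta$, with $a_n\in\mathbb D$ and $t_n\in\mathbb C\setminus\{0\}$, a *scaling* if
$$
R_n=\frac{1-|a_n|}{|t_n|}\to\infty .
$$
Then $\varphi_n$ maps the disk $|\zeta|<R_n$ into $\mathbb D$. Convergence of functions of $\zeta$ will always mean uniform convergence on compact subsets of the plane.

**Lemma 1.** *Let $\{\varphi_n\}$ be a scaling for which $p_n=t_n\,P\circ\varphi_n$ converges to a constant $\lambda$. Then*
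$$
t_n^2\,\mathcal Sf(a_n)\to-\lambda^2/2, \tag{1}
$$
*and there are invertible real-affine maps $A_n$ of the plane such that $F_n=A_n\circ f\circ\varphi_n$ satisfies*
$$
F_n(\zeta)\to\int_0^\zeta e^{\lambda w}\,dw. \tag{2}
$$

*Proof of lemma.* Put $\sigma_n=\sigma\circ\varphi_n$ and $q_n=q\circ\varphi_n$. Then
$$
(\sigma_n)_\zeta=\frac{p_n}2+\frac{\bar q_nq_n'}{1+|q_n|^2},\qquad
(\sigma_n)_{\zeta\zeta}=\frac{p_n'}2+\frac{\bar q_nq_n''}{1+|q_n|^2}-\left(\frac{\bar q_nq_n'}{1+|q_n|^2}\right)^2 .
$$
Since $|q_n|<1$ for $|\zeta|<R_n$, Cauchy's estimates give $q_n'(0)\to0$ and $q_n''(0)\to0$. Also $p_n'(0)\to0$. Setting $\zeta=0$, we find that $t_n\sigma_z(a_n)\to\lambda/2$ and $t_n^2\sigma_{zz}(a_n)\to0$. This proves (1).

For (2), write
$$
f_n=\frac{f\circ\varphi_n-f(a_n)}{t_nh'(a_n)}=h_n+\bar g_n,\qquad h_n(0)=g_n(0)=0 .
$$
Here $h_n'(0)=1$ and $h_n''/h_n'=p_n$, so $h_n'(\zeta)\to e^{\lambda\zeta}$. The dilatation $\omega_n=g_n'/h_n'$ has modulus less than $1$ for $|\zeta|<R_n$. Let
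$$
c_n=\omega_n(0),\qquad \eta_n=\frac{\omega_n-c_n}{1-|c_n|^2},\qquad k_n=\frac{g_n-c_nh_n}{1-|c_n|^2}.
$$
By the Schwarz lemma,
$$
\frac{|\eta_n|}{1+|\eta_n|}\le\left|\frac{\eta_n}{1-\bar c_n\eta_n}\right|=\left|\frac{\omega_n-c_n}{1-\bar c_n\omega_n}\right|\le\frac{|\zeta|}{R_n},
$$
so $\eta_n\to0$. Since $k_n'=\eta_nh_n'$ and $k_n(0)=0$, it follows that $k_n\to0$. Hence
$$
F_n=\frac{f_n-\bar c_n\bar f_n}{1-|c_n|^2}=h_n+\bar k_n-\bar c_nk_n
$$
has the same limit as $h_n$. The map $w\mapsto w-\bar c_n\bar w$ is invertible because $|c_n|<1$, so $F_n$ has the required form. ∎

*Proof of theorem.* From $1-|a|\le|1-\bar az|\le2(1-|a|)+|z-a|$ we have
$$
\frac{s}{2+s}\le\rho(a,z)\le s,\qquad\text{where } s=\frac{|z-a|}{1-|a|}. \tag{3}
$$

Suppose first that (iii) holds, with supremum $M$. Every scaling then satisfies $|p_n(\zeta)|\le M/(R_n-|\zeta|)$, so the lemma applies with $\lambda=0$.

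If (i) failed, there would be points $a_n$ with $(1-|a_n|)^2|\mathcal Sf(a_n)|\to\infty$. The choice $t_n=|\mathcal Sf(a_n)|^{-1/2}$ would give a scaling with $|t_n^2\mathcal Sf(a_n)|=1$, contrary to (1).

If (ii) failed, there would be points $a_n\ne b_n$ with $f(a_n)=f(b_n)$ and $\rho(a_n,b_n)\to0$. By (3), the choice $t_n=b_n-a_n$ would give a scaling. Then $F_n(0)=F_n(1)$, whereas $F_n(\zeta)\to\zeta$ by (2). Thus (iii) implies both (i) and (ii).

Suppose now that (iii) fails. Let $r_n=1-1/n$, and choose $a_n$ to maximize $(r_n-|z|)|P(z)|$ on $|z|\le r_n$. The maximum $M_n$ tends to infinity, because $\liminf M_n\ge(1-|z|)|P(z)|$ for every $z\in\mathbb D$. For large $n$ put $t_n=1/P(a_n)$. Then $r_n-|a_n|=M_n|t_n|$, so $R_n\ge M_n$ and we have a scaling. Since $r_n-|\varphi_n(\zeta)|\ge(M_n-|\zeta|)|t_n|$, the choice of $a_n$ and $t_n$ gives
$$
p_n(0)=1,\qquad |p_n(\zeta)|\le\frac{M_n}{M_n-|\zeta|}\quad\text{for }|\zeta|<M_n .
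$$
By Montel's theorem a subsequence of $\{p_n\}$ converges to a bounded entire function, which must be the constant $1$. Along this subsequence the lemma applies with $\lambda=1$.

By (1), $(1-|a_n|)^2|\mathcal Sf(a_n)|=R_n^2\,|t_n^2\mathcal Sf(a_n)|\to\infty$, so (i) fails.

By (2), $F_n(\zeta)\to e^\zeta-1$. The limit has winding number $1$ about the origin on each of the circles $|\zeta|=1$ and $|\zeta-2\pi i|=1$. For large $n$ the same is true of the continuous function $F_n$, which therefore vanishes inside both circles. So $f\circ\varphi_n$ is not univalent in $|\zeta|<8$, and by (3), $f$ is not univalent in $\Delta(a_n,8/R_n)$. Thus (ii) fails as well. ∎

The square root $q$ was used only for (1), so (ii) and (iii) are equivalent for every orientation-preserving harmonic mapping. The theorem of Hernández and Martín [5] follows too. Their Schwarzian is obtained by replacing $\sigma$ with $\frac12\log(|h'|^2-|g'|^2)$, and it is unchanged by composition with $A_n$. Harmonic functions converge together with their derivatives, so for that Schwarzian (1) is a consequence of (2).

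The mapping $f$ may also vary with $n$, provided that $r_n$ is taken close enough to $1$ to make $M_n\to\infty$. Hence if one of the three conditions holds uniformly over a family, so do the others. In particular, $\|\mathcal Sf\|$ and $|h''(0)/h'(0)|$ have absolute bounds when $f$ is univalent. The existence of the Clunie–Sheil-Small bound is thus a by-product of the proof. As written, the argument does not produce numerical values, such as the bound for $\|\mathcal Sf\|$ that is noted in [2] after the theorem.

## §2. Valence and the argument principle.

From now on $f$ is analytic and locally univalent in $\mathbb D$, so that $\mathcal Sf=(f''/f')'-\frac12(f''/f')^2$. Its *valence* is the supremum over $w$ of the number of solutions of $f(z)=w$. Theorem 2 of [2] asserts that if
$$
|\mathcal Sf(z)|\le\frac{2C}{1-|z|^2},\qquad z\in\mathbb D, \tag{4}
$$
with $C>2$, then the valence is at most $AC\log C$ for an absolute constant $A$. The proof there packs points into recursively defined annuli, estimates the resulting sum, and covers an outer annulus by regions bounded by hyperbolic geodesics. It is shorter to work on a single circle, and the conclusion is stronger.

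**Theorem 2.** *If $f$ satisfies* (4) *with $C>2$, then its valence is at most $45C$, and hence at most $65\,C\log C$.*

Counting the zeros of a solution of a differential equation by its change of argument on short arcs is a known method for bounded coefficients; see Yakovenko [12] and Novikov and Yakovenko [9]. The additional observation here is that the factor $1-t$ in Taylor's formula absorbs the growth allowed by (4). Chuaqui and Stowe [3] have given general valence bounds under conditions of Nehari type, and no priority is claimed for the orders of magnitude in this section or the next.

Recall that if $\mathcal Sf=2\psi$, then for each $w$ the function $u=(f-w)(f')^{-1/2}$ is a nontrivial solution of
$$
u''+\psi u=0. \tag{5}
$$
Its zeros are the points where $f=w$.

**Lemma 2.** *Let $\psi$ be analytic in $\mathbb D$, let $0<\delta\le\frac12$, and suppose that*
$$
\int_0^1(1-t)\,|\psi(a+t(z-a))|\,dt\le\frac1{12\delta^2}\qquad\text{whenever } |a|=1-\delta,\ z\in\mathbb D. \tag{6}
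$$
*Then a nontrivial solution $u$ of* (5) *has at most $\frac76(1+\pi/\delta)$ zeros in $\mathbb D$.*

*Proof of lemma.* Take any $r\in(1-\delta,1)$ such that $u\ne0$ on $|z|=r$. Divide this circle into at most $1+\pi/\delta$ arcs, each of angle at most $2\delta$. Since $r$ may be arbitrarily close to $1$, the argument principle reduces the lemma to showing that $\arg u$ changes by at most $7\pi/3$ along each arc.

After a rotation, which preserves (6), the arc lies in $\{re^{i\theta}:|\theta|\le\delta\}$. It is then contained in the convex domain $\Omega=\{z\in\mathbb D:|z-a|<2\delta\}$, where $a=1-\delta$. Let $v$ solve (5) with $v(a)=1$ and $v'(a)=0$. By Taylor's formula,
$$
v(z)-1=-(z-a)^2\int_0^1(1-t)\,(\psi v)(a+t(z-a))\,dt .
$$
Let $m$ be the maximum of $|v-1|$ on a closed segment in $\Omega$ starting at $a$. At a point where it is attained, this formula and (6) give $m\le\frac13(1+m)$, so $m\le\frac12$. Therefore $v\neq0$ and $|\arg v|\le\pi/6$ throughout $\Omega$.

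Let $V$ be a primitive of $v^{-2}$ in $\Omega$. Since $u'v-uv'$ is constant, $u=v\,(\alpha+\beta V)$ for some constants $\alpha$ and $\beta$. Along the arc,
$$
\frac{d}{d\theta}\operatorname{Im}V(re^{i\theta})=r\operatorname{Re}\{e^{i\theta}v^{-2}\}>0,
$$
because $\delta+\pi/3<\pi/2$. So the image of the arc under $V$ meets each horizontal line at most once.

If $\beta\ne0$, this image omits the point $-\alpha/\beta$, and hence misses one of the two horizontal rays from that point. Thus $\arg(\alpha+\beta V)$ changes by less than $2\pi$, as it trivially does when $\beta=0$. The factor $v$ contributes at most $\pi/3$. ∎

*Proof of theorem.* We have $|\psi(z)|\le C/(1-|z|)$, and $1-|a+t(z-a)|\ge(1-t)\delta$ when $|a|=1-\delta$. The integral in (6) is therefore at most $C/\delta$, and the lemma applies with $\delta=1/(12C)$. The valence is at most $\frac76+14\pi C<45C$. ∎

The linear order cannot be lowered. For $n\ge2$ consider
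$$
f(z)=\int_0^z\frac{dw}{(1-w^n)^2},\qquad \mathcal Sf(z)=\frac{2n(n-1)z^{n-2}}{1-z^n}.
$$
Since $1-r^n=\int_r^1nx^{n-1}dx\ge\frac n2r^{n-2}(1-r^2)$, condition (4) holds whenever $C\ge2(n-1)$.

Near $z=1$ we have $f(z)=n^{-2}(1-z)^{-1}+O(|\log(1-z)|)$. Also $f(\varepsilon z)=\varepsilon f(z)$ when $\varepsilon^n=1$. Hence
$$
sn^2f\big(\varepsilon(1-s\zeta)\big)\to\varepsilon/\zeta\qquad\text{as } s\to0+,
$$
locally uniformly in $\operatorname{Re}\zeta>0$. By Hurwitz's theorem, for small $s$ the value $1/(sn^2)$ is taken near each $n$th root of unity with positive real part. There are at least $n/2-1$ such roots. Choosing $n=\lfloor C/2\rfloor+1$, we obtain an analytic function that satisfies (4) and has valence at least $C/4-1$.

## §3. Bounded Schwarzians.

When $|\mathcal Sf|\le C$, Theorem 1 of [2] gives a separation estimate and a valence bound of order $C$. That paper asks whether the order is sharp. The next statement contains their theorem and shows that it is not.

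**Theorem 3.** *Suppose $|\mathcal Sf|\le C$ in $\mathbb D$, where $C>\pi^2/2$. Then distinct points with the same image are at least $\pi\sqrt{2/C}$ apart, and the valence of $f$ is at most*
$$
\min\left\{7\sqrt C,\ \Big(1+\frac{\sqrt{2C}}{\pi}\Big)^2\right\}.
$$

*Proof of theorem.* The integral in (6) is now at most $C/4$. Lemma 2, with $\delta=1/\sqrt{3C}$, bounds the valence by $\frac76(1+\pi\sqrt{3C})<7\sqrt C$.

For the separation we use Nehari's integration by parts [8] in place of Sturm comparison. Suppose a nontrivial solution of (5) vanishes at both ends of a segment of length $b$, and let $y(s)$ be its restriction to the segment, parametrized by arclength. Then $|y''|\le\frac C2|y|$, and
$$
\frac{\pi^2}{b^2}\int_0^b|y|^2\,ds\le\int_0^b|y'|^2\,ds=-\int_0^b y''\,\bar y\,ds\le\frac C2\int_0^b|y|^2\,ds,
$$
where the first step is Wirtinger's inequality. Hence $b\ge\pi\sqrt{2/C}$.

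The remaining bound is the area count of [2]. The disks of radius $d=\pi/\sqrt{2C}$ about the solutions of $f=w$ are disjoint and lie in $|z|<1+d$, so there are at most $(1+1/d)^2$ of them. ∎

The function $f(z)=\exp(i\sqrt{2C}\,z)$ has $\mathcal Sf=C$ and takes the value $1$ at least $\sqrt{2C}/\pi-1$ times in $\mathbb D$, so $\sqrt C$ is the correct order. Lemma 2 depends on the argument principle, and we make no assertion about the extensions to minimal surfaces indicated in the last section of [2].
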